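\documentclass[12pt,reqno]{amsproc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sK}{\mathscr{K}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\rk}{rank}

\title{Hyperquiver Representations with Shared Tensors}
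\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the dimension and degree of the singular vector variety of a hyperquiver representation in which a generic tensor may be reused on arbitrarily many hyperedges. Muller, Nanda and Seigal gave a formula for the case where all uses of a tensor involve the same vertices, and conjectured that it holds whenever these uses have distinct targets. We disprove the conjecture and establish its replacement: the formula holds if no vertex occurs twice in the same position of the same tensor. This condition is needed in every mode, and under the conjectured condition it is NP-hard to decide whether a singular vector exists. Our theorem also covers all representations considered by Muller, Nanda and Seigal, where it corrects their result by accounting for isotropic components. The main tool is a version of Kleiman's transversality theorem in which a single group element moves several subvarieties at once.
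\end{abstract}

\maketitle

\section{Introduction}

Muller, Nanda and Seigal \cite{MNS} introduced hyperquiver representations as a common setting for the eigenvector and singular vector problems of multilinear algebra. In many such problems one tensor is applied repeatedly, at different places in a network. In this paper, we study which repetitions leave the generic number of solutions unchanged.

\bigskip

{\bf Hyperquiver Representations.} A hyperquiver has finite sets $V$ of vertices and $E$ of edges. An edge $e$ has a target $t(e)$ and a tuple of sources $s_1(e),\ldots,s_\mu(e)$. A representation $\bR$ places a space $\C^{d_v}$ on each vertex and a tensor $T_e$ on each edge. One mode of $T_e$ belongs to the target and the others to the sources. The \emph{singular vector variety} $\cS(\bR)\subseteq\prod_v\P(\C^{d_v})$ is defined by the conditions
\[
T_e(\,\cdot\,,x_{s_1(e)},\ldots,x_{s_\mu(e)})=\lambda_e\,x_{t(e)}\quad\text{for some }\lambda_e\in\C\qquad(e\in E).
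\]
Its expected dimension is
\[
N=\sum_{v\in V}(d_v-1)-\sum_{e\in E}(d_{t(e)}-1).
\]
Its expected degree $D$, in the Segre embedding, is the coefficient of $\prod_v h_v^{d_v-1}$ in
\begin{equation}\label{eq:D}
\Big(\sum_{v\in V}h_v\Big)^{N}\prod_{e\in E}\ \sum_{k=1}^{d_{t(e)}}h_{t(e)}^{k-1}\,h_{s(e)}^{d_{t(e)}-k},\qquad\text{where}\quad h_{s(e)}=\sum_j h_{s_j(e)}.
\end{equation}
We put $D=0$ if $N<0$. The main result of \cite{MNS}, Theorem 3.1 there, states that for generic tensors $\cS(\bR)$ is empty if $D=0$, and is otherwise smooth of dimension $N$ and degree $D$.

\bigskip

{\bf Shared Tensors.} That theorem lets two edges carry the same tensor only if they have the same tuple of vertices up to permutation. This excludes periodic orbits, recurrences and translation-invariant networks. In \cite[Section 3]{MNS} it is conjectured that the theorem holds as soon as edges with the same tensor have distinct targets.

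Bertini's theorem does not reach this setting. A tensor has a fixed number of entries, while the number of edges that use it is unbounded, so the equations cannot be perturbed independently.

\bigskip

{\bf Main Result.} The conjecture is false, but it becomes true when distinctness is required in every mode. We first state a special case of our main theorem.

\begin{theorem}\label{thm:special}
Assign generic tensors to the edges of a hyperquiver, where a tensor may be used on any number of edges, with its modes in any order. Suppose that, for each tensor and each of its modes, no vertex occupies that mode twice as a source or twice as a target. Then $\cS(\bR)$ is empty if and only if $D=0$. Otherwise it is smooth, of pure dimension $N$ and degree $D$. If $N=0$, then its $D$ points are simple, have no isotropic component $x_v$, and have no singular value $\lambda_e$ equal to zero.
\end{theorem}

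\begin{example}
Let $T\in\C^d\otimes\C^d\otimes\C^d$ be generic, and consider the $n$-periodic solutions of the recurrence $T(\,\cdot\,,x_i,x_{i+1})\in\C x_{i+2}$. Each vertex $i\in\mathbb{Z}/n$ occurs once in each mode, and $N=0$. So for every $n$ there are exactly $D$ solutions, all simple. For $d=2$ and $n\geq3$, the number $D$ is the coefficient of $h_1\cdots h_n$ in $\prod_i(h_i+h_{i+1}+h_{i+2})$. It counts the permutations that move each point of an $n$-cycle by at most one step. Hence $D=L_n+2$, where $L_n$ is the Lucas number.
\end{example}

The full result, Theorem \ref{thm:main}, also lets a tensor have several outputs on one tuple of vertices. It therefore covers every representation that is generic in the sense of \cite{MNS}. For these representations the statement of \cite[Theorem 3.1]{MNS} needs correction: the variety can have excess dimension, singular points, or isolated isotropic points (Examples \ref{ex:excess}--\ref{ex:singular}). Theorem \ref{thm:main} gives the true dimension and degree in all cases.

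The hypothesis of Theorem \ref{thm:special} is sharp in the following sense. For every tensor format and every non-empty set $J$ of modes, a single pair of edges agreeing exactly in the modes $J$ can make the conclusion fail (Theorem \ref{thm:sharp}). Moreover, under the hypothesis of the conjecture it is NP-hard to decide whether a generic representation has a singular vector (Theorem \ref{thm:hard}). Under ours, this is a matching problem (Corollary \ref{cor:hall}).

The proof degenerates the conormal varieties of the edge relations until they are invariant under a Borel subgroup. In the limit, the modes of a tensor decouple, and transversality can be checked one vertex at a time. The underlying statement, Theorem \ref{thm:kleiman}, is not specific to tensors.

\bigskip

{\bf Related Work.} The vector bundle and the Chern class computation behind \eqref{eq:D} are due to Friedland and Ottaviani \cite{FO} for one tensor, and to \cite{MNS} for hyperquivers. A similar bundle counts Nash equilibria in \cite{APS}. Some instances of shared tensors are classical. Periodic points of generic endomorphisms of projective space are studied in \cite{FS,Fak}, and those of certain generic rational recurrences in \cite{BK}. For square matrices without transposes, our hypothesis says that the labelled quiver is folded in the sense of Stallings \cite{Sta}. The dimension and degree can then be deduced from the dominance of word maps \cite{Bor} and from the strong density theorem of Breuillard, Green, Guralnick and Tao \cite{BGGT}.

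Kleiman's theorem \cite{Kle} was extended to non-transitive actions by Speiser \cite{Spe} and Sierra \cite{Sie}. Applied to a product, these results use an independent group element in each factor. Our version uses the same element in all factors. Its proof combines two known ideas: degeneration to a Borel-fixed point of a Hilbert scheme \cite{Har}, and specialisation of conormal varieties \cite{Kle2,LT}.

\bigskip

{\bf Outline.} Section \ref{sec:patterns} introduces patterns, which record how tensors are shared. Section \ref{sec:main} contains the main theorem and its consequences. In Section \ref{sec:bundle} we restrict the singular vector bundle to isotropic strata. We prove the Kleiman-type theorem in Section \ref{sec:kleiman}, apply it in Section \ref{sec:transverse}, and finish the proof of the main theorem in Section \ref{sec:chern}. Section \ref{sec:sharp} treats patterns that violate our hypotheses.

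\section{The singular vector variety of a pattern}\label{sec:patterns}

We write $x\cdot y=x^\top y$, and $x^\perp$ for the orthogonal space with respect to this bilinear form. A vector is \emph{isotropic} if $x\cdot x=0$. We assume that $d_v\geq2$ for all $v$. Nothing is lost, since a vertex of dimension one can be deleted together with its incoming edges and the modes it occupies. Let $X=\prod_{v\in V}\P(\C^{d_v})$.

\begin{definition}
A \emph{pattern} on $V$ consists of the following.
\begin{enumerate}[(i)]
\item A finite set of \emph{labels}. Each label $r$ has a \emph{format} $(d_{r,0},\ldots,d_{r,\mu_r})$, whose indices are its \emph{modes}.
\item A finite set of \emph{cells}. Each cell $c$ has a label $r$, a vertex $v_j(c)$ of dimension $d_{r,j}$ for each mode $j$, and a non-empty set $O(c)$ of modes, its \emph{outputs}.
\end{enumerate}
The hyperquiver of the pattern has one edge $e=(c,j)$ for each cell $c$ and each $j\in O(c)$. Its target is $v_j(c)$ and its sources are the $v_k(c)$ with $k\neq j$. A \emph{representation} $\bR$ of the pattern is a point $T=(T_r)$ of the vector space $\TT=\bigoplus_r\bigotimes_j\C^{d_{r,j}}$. A property holds for \emph{generic} $\bR$ if it holds on a dense Zariski-open subset of $\TT$.
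\end{definition}

For an edge $e=(c,j)$ with label $r$, let $T_e(x)\in\C^{d_{t(e)}}$ be the contraction of $T_r$ with $x_{v_k(c)}$ in every mode $k\neq j$. The scheme $\cS(\bR)\subseteq X$ is cut out by the $2\times2$ minors of the matrices $(T_e(x)\mid x_{t(e)})$. At each of its points we have $T_e(x)=\lambda_ex_{t(e)}$, and the $\lambda_e$ are the \emph{singular values}.

A cell is \emph{simple} if it has one output. It is \emph{private} if no other cell has its label, and \emph{shared} otherwise. A mode $j$ is an \emph{input} of $c$ if $O(c)\neq\{j\}$. Thus every mode of a non-simple cell is an input.

\begin{definition}\label{def:folded}
A pattern is \emph{folded} if the following hold.
\begin{enumerate}[(F1)]
\item Fix a label $r$, a mode $j$ and a vertex $v$. Among the cells $c$ with label $r$ and $v_j(c)=v$, at most one has $j$ as an input and at most one has $j$ as an output.
\item Each vertex is the target of at most one edge that lies in a shared non-simple cell.
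\end{enumerate}
A pattern is \emph{acyclic} if its \emph{output graph} is a forest. This is the bipartite multigraph on the cells and the vertices that has one link from $c$ to $t(e)$ for each edge $e$ of $c$.
\end{definition}

\begin{remark}
The partitions of \cite[Definition 2.5]{MNS} are the patterns in which every cell is private. These are all folded, but they need not be acyclic. The hypothesis of Theorem \ref{thm:special} says that (F1) holds when each edge is regarded as a simple cell. Such a pattern is folded and acyclic.
\end{remark}

We sort the points of $X$ by their isotropic components. For $\alpha\subseteq V$, let $Y_\alpha\subseteq X$ be the smooth projective subvariety where $x_v$ is isotropic for all $v\in\alpha$. Let $X_\alpha\subseteq Y_\alpha$ be the open subset where no other $x_v$ is isotropic, and put $\cS_\alpha=\cS(\bR)\cap X_\alpha$. Define
\[
\alpha_c=\{j\in O(c): v_j(c)\in\alpha\},\qquad \kappa_c(\alpha)=\max(|\alpha_c|-1,0),
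\]
and
\[
N_\alpha=N-|\alpha|+\sum_c\kappa_c(\alpha).
\]
Let $h_c=\sum_jh_{v_j(c)}$. If $N_\alpha\geq 0$, let $D_\alpha$ be the coefficient of $\prod_vh_v^{d_v-1}$ in the power series
\begin{equation}\label{eq:Dalpha}
\Big(\sum_{v\in V}h_v\Big)^{N_\alpha}\ \prod_{v\in\alpha}2h_v\ \prod_{e\in E}\frac{(1+h_{s(e)})^{d_{t(e)}}}{1+h_{s(e)}-h_{t(e)}}\ \prod_c(1+h_c)^{-\kappa_c(\alpha)}.
\end{equation}
If $N_\alpha<0$, put $D_\alpha=0$. We have $N_\varnothing=N$, and Section \ref{sec:bundle} shows that $D_\varnothing=D$.

\section{Main theorem and its consequences}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\bR$ be a generic representation of a folded pattern.
\begin{enumerate}[(a)]
\item Each $\cS_\alpha$ is empty or smooth of pure dimension $N_\alpha$.
\item $\cS(\bR)$ is empty if and only if all $D_\alpha$ vanish. Otherwise its dimension is
\[
m=\max\{N_\alpha: D_\alpha\neq0\}.
\]
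The union of its $m$-dimensional components, with the reduced structure, has degree $\sum_{N_\alpha=m}\Delta_\alpha$. Here $\Delta_\alpha$ is the degree of the closure of $\cS_\alpha$, and these numbers are determined by the triangular system
\begin{equation}\label{eq:triangular}
D_\alpha=\sum_{\beta\supseteq\alpha,\ N_\beta=m}\Delta_\beta\qquad\text{for all $\alpha$ with }N_\alpha=m.
\end{equation}
\item If $m=N$, then $\cS(\bR)$ is reduced, of pure dimension $N$ and degree $D$.
\item Suppose that the pattern is acyclic. Then $\cS(\bR)$ is empty if and only if $D=0$. Otherwise it is normal, of pure dimension $N$ and degree $D$, and its singular locus has codimension at least three. If $N=0$, then no singular vector tuple has an isotropic component or a zero singular value.
\item If all cells are simple, then $\cS(\bR)$ is smooth. It is deformation equivalent, and hence diffeomorphic, to the singular vector variety of the same hyperquiver with an independent generic tensor on each edge.
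\end{enumerate}
\end{theorem}

Theorem \ref{thm:special} follows from parts (d) and (e). Part (d) also contains the count of singular vector tuples of one tensor \cite{FO}, whose pattern is a single cell on distinct vertices with every mode an output. Existence of a singular vector has a simple criterion.

\begin{corollary}\label{cor:hall}
A generic representation of a folded acyclic pattern has a singular vector tuple if and only if
\[
\sum_{e\in E'}(d_{t(e)}-1)\leq\sum_{v\in V(E')}(d_v-1)\qquad\text{for all }E'\subseteq E,
\]
where $V(E')$ is the set of vertices that occur in edges of $E'$. This can be tested in polynomial time.
\end{corollary}

\begin{proof}
The factor of $e$ in \eqref{eq:D} is a positive combination of all monomials of degree $d_{t(e)}-1$ in the variables of the vertices of $e$. So $D>0$ if and only if each edge $e$ can distribute $d_{t(e)}-1$ units among its vertices, with each vertex $v$ receiving at most $d_v-1$ in total. This is a bipartite flow problem, and the inequalities are Hall's conditions for it.
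\end{proof}

\begin{example}[Periodic orbits and lattices]
Take an oriented cycle in which the $i$-th edge has the $i$-th vertex as each of its $\mu_i$ sources. Let all dimensions equal $d$, and label the edges in any way that is compatible with the $\mu_i$, always using mode $0$ for the target. The pattern is folded. So there are $1+p+\cdots+p^{d-1}$ solutions, all simple, where $p=\prod_i\mu_i$. This proves the count for the periodic orbit example that motivated the conjecture in \cite{MNS}, and extends it to words in several tensors.

Likewise, let $\tau_1,\ldots,\tau_\mu$ be any permutations of $V$. For a single generic tensor $T$, the system $T(\,\cdot\,,x_{\tau_1(v)},\ldots,x_{\tau_\mu(v)})\in\C x_v$, $v\in V$, has exactly $D$ solutions, all simple. This includes translation-invariant systems on periodic lattices.
\end{example}

The next three examples have only private cells. They show that \cite[Theorem 3.1]{MNS} does not hold as stated, and that the distinctions made in Theorem \ref{thm:main} are needed. The proof in \cite{MNS} treats an incidence variety as a vector bundle over $X$, but its fibre dimension jumps along the loci $Y_\alpha$. We will use that an isotropic $x\in\C^2\setminus\{0\}$ satisfies $x^\perp=\C x$.

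\begin{example}[Excess dimension]\label{ex:excess}
Take $k$ private cells on the tuple $(x,y,u)$, each of format $(2,2,k+1)$ with outputs $\{0,1\}$. Then $N=2-k$, while $N_{\{x,y\}}=0$. For isotropic $x$ and $y$, both equations of the $i$-th cell reduce to $T_i(x,y,u)=0$, and these $k$ linear equations have a solution $u\neq0$. So for $k\geq3$ the variety is non-empty although $N<0$.
\end{example}

\begin{example}[Isotropic solutions]
The pattern of \cite[Example 1.2]{MNS} is one cell on $(x,x,y)$, of format $(3,3,3)$ with outputs $\{0,1\}$. Here $N_\varnothing=N_{\{x\}}=0$, the other $N_\alpha$ are negative, and $D=15$. The number $D_{\{x\}}$ is the coefficient of $h_x^2h_y^2$ in
\[
\frac{2h_x\,(1+h_x+h_y)^6}{(1+h_y)^2(1+2h_x+h_y)},
\]
which is $8$. So there are $15$ simple solutions, and $8$ of them have $x$ isotropic.
\end{example}

\begin{example}[Singular points]\label{ex:singular}
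Take one cell on $(x,y,u)$, of format $(2,2,4)$ with outputs $\{0,1\}$. It is acyclic and $N=3$. For generic $T$, the map $u\mapsto T(\,\cdot\,,\,\cdot\,,u)$ is an isomorphism onto the space of $2\times2$ matrices. Take $x$ and $y$ isotropic, and let $u$ correspond to $xy^\top$. Both singular values vanish at this point. By Lemma \ref{lem:multiplier} with $a=(1,-1)$, it is a singular point of $\cS(\bR)$. So the codimension three in part (d) is attained.
\end{example}

\section{The singular vector bundle on isotropic strata}\label{sec:bundle}

We begin with a linear algebra lemma. It is a version of \cite[Lemma 8]{FO} and \cite[Lemma 6.6]{MNS} in which inputs and outputs are kept separate. Write $T(x_{-j})$ for the contraction of $T$ with $x_k$ in every mode $k\neq j$.

\begin{lemma}\label{lem:evaluation}
Fix a format $(d_0,\ldots,d_\mu)$ and sets of modes $F\subseteq O$. Fix non-zero vectors $x_j\in\C^{d_j}$ for all $j$, and $y_j\in\C^{d_j}$ for $j\in O$. Put $A=\{j\in O:x_j\cdot y_j=0\}$. Let $W_j=\C^{d_j}$ for $j\in F$, and $W_j=\C^{d_j}/\C y_j$ for $j\in O\setminus F$. Then the image of the linear map
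\[
T\longmapsto\big(T(x_{-j})\big)_{j\in O}\in\bigoplus_{j\in O}W_j
\]
consists of the tuples $w$ for which $x_j\cdot w_j$ has the same value for all $j\in A\cup F$. It has codimension $\max(|A\cup F|-1,0)$.
\end{lemma}

\begin{proof}
The condition is necessary, because $x_j\cdot T(x_{-j})$ is the full contraction of $T$ for every $j$. Conversely, let $w$ satisfy it, with common value $\tau$, where $\tau=0$ if $A\cup F$ is empty. For $j\notin A\cup F$ we can add a multiple of $y_j$ to $w_j$. So we may choose representatives with $x_j\cdot w_j=\tau$ for all $j\in O$. Choose $\ell_k$ with $\ell_k\cdot x_k=1$. Then
\[
T=\sum_{j\in O}\ell_0\otimes\cdots\otimes w_j\otimes\cdots\otimes\ell_\mu-(|O|-1)\,\tau\,\ell_0\otimes\cdots\otimes\ell_\mu,
\]
with $w_j$ in mode $j$, satisfies $T(x_{-j})=w_j$ for $j\in O$. The functionals $w\mapsto x_j\cdot w_j$ for $j\in A\cup F$ are independent, which gives the codimension.
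\end{proof}

If $O=\{j\}$, the map is surjective and $x_j$ plays no role.

Following \cite{MNS}, fix $F\subseteq E$ and let $\sB_e^F$ be the vector bundle on $X$ with fibres
\[
\Hom\Big(\bigotimes_k\C x_{s_k(e)},\,W_e\Big),\qquad W_e=\begin{cases}\C^{d_{t(e)}}&e\in F,\\ \C^{d_{t(e)}}/\C x_{t(e)}&e\notin F.\end{cases}
\]
The vectors $T_e(x)$ define a section $\sigma^F$ of $\bigoplus_e\sB_e^F$. Its zeros are the singular vector tuples with $\lambda_e=0$ for all $e\in F$. We omit $F$ from the notation when it is empty. The zero scheme of $\sigma$ is $\cS(\bR)$.

Let $F_c=\{j:(c,j)\in F\}$. On $Y_\alpha$, define a subbundle $\sK^{\alpha,F}\subseteq\bigoplus_e\sB_e^F$ by requiring, for each cell $c$, that $x_{v_j(c)}\cdot w_{(c,j)}$ be the same for all $j\in\alpha_c\cup F_c$. By Lemma \ref{lem:evaluation}, the restriction of $\sigma^F$ to $Y_\alpha$ is a section of $\sK^{\alpha,F}$. We have
\begin{equation}\label{eq:NalphaF}
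N_{\alpha,F}:=\dim Y_\alpha-\rk\sK^{\alpha,F}=N-|\alpha|-|F|+\sum_c\max(|\alpha_c\cup F_c|-1,0).
\end{equation}
In particular $N_{\alpha,\varnothing}=N_\alpha$. If all edges of $F$ have their targets in $\alpha$, then $N_{\alpha,F}=N_\alpha-|F|$.

Let $h_v$ denote the hyperplane class of the $v$-th factor of $X$. The exact sequence
\[
0\to\mathcal{O}(h_{s(e)}-h_{t(e)})\to\mathcal{O}(h_{s(e)})^{\oplus d_{t(e)}}\to\sB_e\to0
\]
shows that the factor of $e$ in \eqref{eq:Dalpha} is the total Chern class of $\sB_e$. Its top Chern class is the factor of $e$ in \eqref{eq:D}. The bundle $\sK^\alpha$ is the kernel of a surjection from $\bigoplus_e\sB_e$ to $\bigoplus_c\mathcal{O}(h_c)^{\oplus\kappa_c(\alpha)}$, and $Y_\alpha$ has class $\prod_{v\in\alpha}2h_v$. Hence, when $N_\alpha\geq0$,
\begin{equation}\label{eq:chern}
D_\alpha=\int_{Y_\alpha}\Big(\sum_vh_v\Big)^{N_\alpha}c_{\mathrm{top}}(\sK^\alpha).
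\end{equation}
In particular $D_\varnothing=D$.

\section{Kleiman-type theorem}\label{sec:kleiman}

A morphism $\varphi:Y\to M$ of smooth varieties is \emph{transverse} to a smooth locally closed subvariety $Z\subseteq M$ if, at each point of $\varphi^{-1}(Z)$, the pullback $\varphi^*$ is injective on the conormal space of $Z$. Varieties in this section need not be connected.

\begin{theorem}\label{thm:kleiman}
Let $B$ be a connected solvable complex linear algebraic group acting on smooth projective varieties $M_1,\ldots,M_k$. Let $Y$ be a smooth projective variety, and let $\varphi=(\varphi_i):Y\to\prod_iM_i$ be a morphism that is transverse to every product $\prod_iO_i$ of $B$-orbits $O_i\subseteq M_i$. Let $Z_i\subseteq M_i$ be smooth locally closed subvarieties. Then $\varphi$ is transverse to
\[
gZ_1\times\cdots\times gZ_k
\]
for all $g$ in a dense open subset of $B$.
\end{theorem}

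For the proof, let $M$ be a smooth projective variety and $\pi:P(M)\to M$ the bundle of lines in its cotangent bundle. At a point $(p,[\xi])$ of $P(M)$, the linear form $\xi\circ d\pi$ is defined up to a scalar. Locally these forms are given by a holomorphic $1$-form $\theta$. Call a closed subscheme $\Lambda\subseteq P(M)$ \emph{null} if $\theta$ restricts to zero on the smooth locus of $\Lambda_{\mathrm{red}}$. If $Z\subseteq M$ is smooth and locally closed, then the closure of its projectivised conormal bundle is null. The next lemma is a standard fact about conormal varieties \cite{Kle2,LT}; we include a proof.

\begin{lemma}\label{lem:limit}
Let $\mathcal{L}\subseteq P(M)\times\Gamma$ be a flat family of closed subschemes over a smooth curve $\Gamma$. If all fibres away from a point $0\in\Gamma$ are null, then so is the fibre $\mathcal{L}_0$.
\end{lemma}

\begin{proof}
Let $W$ be an irreducible component of $\mathcal{L}_0$. By flatness, $W$ is a divisor in an irreducible component $\mathcal{L}'$ of $\mathcal{L}$ that dominates $\Gamma$. Give both the reduced structure, and let $t$ be a local parameter of $\Gamma$ at $0$. On a dense open subset of $\mathcal{L}'$, the map to $\Gamma$ is smooth and its fibres are open in the reduced fibres of $\mathcal{L}$. So $\theta\wedge dt=0$ there.

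Let $\widetilde W$ be a divisor that dominates $W$ in the normalisation of $\mathcal{L}'$. Near a general point of $\widetilde W$, the normalisation is smooth and $t=z^n$, where $n\geq1$ and $z$ is an analytic coordinate defining $\widetilde W$. The identity $\theta\wedge dt=0$ gives $\theta\wedge dz=0$, so $\theta$ restricts to zero on $\widetilde W$. The map $\widetilde W\to W$ is generically \'etale, so $\theta$ restricts to zero on the smooth locus of $W$.
\end{proof}

\begin{lemma}\label{lem:invariant}
Let a connected algebraic group $B$ act on $M$, and let $\Lambda\subseteq P(M)$ be null and $B$-invariant. If $(p,[\xi])\in\Lambda$, then $\xi$ is conormal to the orbit $Bp$.
\end{lemma}

\begin{proof}
The vector fields on $P(M)$ induced by the Lie algebra of $B$ are tangent to the smooth locus of $\Lambda_{\mathrm{red}}$. So $\theta$ vanishes on them there and, by continuity, on all of $\Lambda$. Their images under $d\pi$ span the tangent space of $Bp$.
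\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kleiman}]
Let $\Lambda_i\subseteq P(M_i)$ be the closure of the projectivised conormal bundle of $Z_i$. Let $H$ be the closure of the $B$-orbit of $(\Lambda_1,\ldots,\Lambda_k)$ in the product of the Hilbert schemes of the $P(M_i)$. Since $B$ is connected, $H$ is an irreducible projective variety. By Borel's fixed point theorem, it contains a $B$-fixed point $(\Lambda_1^0,\ldots,\Lambda_k^0)$. This point is the limit of a curve in the orbit, so each $\Lambda_i^0$ is null by Lemma \ref{lem:limit}.

Call a point $(L_1,\ldots,L_k)\in H$ \emph{bad} if there are $y\in Y$ and covectors $\xi_i$ at $\varphi_i(y)$, not all zero, such that
\[
\sum_i\varphi_i^*\xi_i=0,\qquad\text{and}\qquad(\varphi_i(y),[\xi_i])\in L_i\ \text{ whenever }\xi_i\neq0.
\]
These conditions define a closed subset of the product of $H$ with the projective bundle of lines in $\bigoplus_i\varphi_i^*T^*M_i$. That bundle is complete, so the bad points form a closed subset of $H$.

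The fixed point is not bad. Indeed, by Lemma \ref{lem:invariant}, each $\xi_i$ would be conormal to the orbit of $\varphi_i(y)$, contrary to the hypothesis on $\varphi$. Since the orbit is dense in $H$, the point $(g\Lambda_1,\ldots,g\Lambda_k)$ is not bad for $g$ in a dense open subset of $B$. For such $g$, the map $\varphi$ is transverse to $\prod_igZ_i$.
\end{proof}

\section{Transversality for folded patterns}\label{sec:transverse}

The aim of this section is the following statement.

\begin{proposition}\label{prop:transverse}
Fix a folded pattern, $\alpha\subseteq V$ and $F\subseteq E$. For generic $T$, the section $\sigma^F$ of $\sK^{\alpha,F}$ is transverse to the zero section on $X_\alpha$. In particular, its zero locus in $X_\alpha$ is empty or smooth of pure dimension $N_{\alpha,F}$.
\end{proposition}

We will apply Theorem \ref{thm:kleiman} to a product of triangular groups, one for each mode of each label. We first choose the bases in which they are triangular.

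\begin{lemma}\label{lem:bases}
One can choose an orthonormal basis of $\C^{d_{r,j}}$ for every label $r$ and mode $j$ so that the following holds. For every $d$ and every non-zero $x\in\C^d$, the list of all chosen vectors $u\in\C^d$ with $u\cdot x=0$, together with $x$ itself if $x$ is isotropic, is linearly independent.
\end{lemma}

\begin{proof}
Let $Q\subseteq\P(\C^d)$ be the isotropic quadric. The claim is that the hyperplanes $u^\perp$ and $Q$ have normal crossings. This holds for one orthonormal basis, since any subset of it spans a non-degenerate subspace. Suppose that it holds for some bases, and add the image of another under $g\in SO(d)$. This group is transitive on $\P(\C^d)\setminus Q$ and on each connected component of $Q$. Apply Kleiman's theorem \cite{Kle} on each of these spaces. For general $g$, every intersection of old hyperplanes meets every intersection of new hyperplanes transversally, both off $Q$ and inside $Q$. So the enlarged collection has normal crossings.
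\end{proof}

Let $B_{r,j}$ be the group of invertible matrices that are upper triangular in the basis chosen for $(r,j)$, and let $B=\prod_{r,j}B_{r,j}$. An element $g\in B_{r,j}$ acts on \emph{input} vectors by $x\mapsto gx$. It acts on \emph{output} vectors, and on the $j$-th mode of $T_r$, by $y\mapsto g^{-\top}y$. These actions preserve $x\cdot y$ and commute with contraction.

Fix $\alpha$. For each shared cell $c$, let $M_c=\prod_jM_{c,j}$, where $M_{c,j}$ is defined as follows. Here $\P$ denotes the projective space of mode $j$.
\begin{enumerate}[(1)]
\item If $j$ is only an input, then $M_{c,j}=\P$, with an input coordinate $x_j$.
\item If $j$ is only an output, then $M_{c,j}=\P$, with an output coordinate $y_j$.
\item If $j$ is both and $v_j(c)\notin\alpha$, then $M_{c,j}=\P\times\P$, with coordinates $(x_j,y_j)$.
\item If $j$ is both and $v_j(c)\in\alpha$, then $M_{c,j}$ is the hypersurface $x_j\cdot y_j=0$ in $\P\times\P$.
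\end{enumerate}
Each $M_c$ is a smooth projective variety on which $B$ acts. Define
\[
\varphi:Y_\alpha\longrightarrow\prod_{c\text{ shared}}M_c
\]
by setting the coordinates $x_j$ and $y_j$ of $M_{c,j}$ equal to $x_{v_j(c)}$.

\begin{lemma}\label{lem:orbits}
If the pattern is folded, then $\varphi$ is transverse to every product of $B$-orbits.
\end{lemma}

\begin{proof}
Different modes of a cell use different factors of $B$. So a $B$-orbit in $M_c$ is a product of orbits in the $M_{c,j}$, and a covector conormal to a product of orbits is a collection of conormal covectors, one for each pair $(c,j)$. Suppose that their pullbacks sum to zero at a point of $Y_\alpha$. Since $Y_\alpha$ is a product over $V$, this gives a separate relation at each vertex $v$.

Fix $v$ and write $x=x_v$. Identify the cotangent space of projective space at $[x]$ with $x^\perp$. Consider a pair $(c,j)$ with $v_j(c)=v$. Let $u_1,\ldots,u_d$ be the basis chosen for its label and mode, and use superscripts for coordinates in this basis. Let $l\leq k$ be the least and greatest indices of non-zero coordinates of $x$. Put
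\[
U^+=\Span(u_i:i>k),\qquad U^-=\Span(u_i:i<l).
\]
The Lie algebra of the triangular group is spanned by the elementary matrices $E_{pq}$ with $p\leq q$. We use them to find the conormal covectors in the four cases.

In case (1), a covector $\xi$ is conormal to the orbit if and only if $\xi^px^q=0$ for all $p\leq q$. This means $\xi\in U^+$. In case (2), the condition on a covector $\eta$ is $x^p\eta^q=0$ for all $p\leq q$. This means $\eta\in U^-$.

In case (3), the condition on a covector $(\xi,\eta)$ is
\[
\xi^px^q=x^p\eta^q\qquad\text{for all }p\leq q.
\]
Put $\rho=\eta^k/x^k$. Taking $q=k$ gives $\xi^p=\rho x^p$ for $p\leq k$. Then taking $p=l$ gives $\eta^q=\rho x^q$ for $q\geq l$. Hence
\begin{equation}\label{eq:conormal}
(\xi,\eta)=\rho\,(x,x)+(\xi',\eta'),\qquad\xi'\in U^+,\quad\eta'\in U^-.
\end{equation}
Since $\xi\cdot x=0$, we have $\rho=0$ unless $x$ is isotropic. In case (4), extend the covector to $\P\times\P$ and apply \eqref{eq:conormal}. The covector $(x,x)$ restricts to zero on $M_{c,j}$, so we may take $\rho=0$.

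In cases (3) and (4), the pullback of $(\xi,\eta)$ to the diagonal is $\xi+\eta$. So the relation at $v$ involves a vector of $U^+$ for each input occurrence of $v$, a vector of $U^-$ for each output occurrence, and a term $2\rho x$ for each occurrence of type (3). Their sum is zero if $v\notin\alpha$, and lies in $\C x$ if $v\in\alpha$.

By (F1), each label and mode contributes at most one vector of its $U^+$ and at most one of its $U^-$. These two spaces are spanned by disjoint sets of basis vectors orthogonal to $x$. By Lemma \ref{lem:bases}, all of these vectors are zero. By (F2), at most one occurrence has type (3), so its scalar $\rho$ is zero as well. Thus all the covectors vanish.
\end{proof}

We also use the following form of Bertini's theorem. If a finite-dimensional space of sections generates a vector bundle on a smooth complex variety, then a generic member is transverse to the zero section. This is generic smoothness, applied to the incidence variety of points and sections vanishing at them.

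\begin{proof}[Proof of Proposition \ref{prop:transverse}]
The set of $T$ with the required property is constructible, so it suffices to show that it is dense. Write $\TT=\TT^{\mathrm{sh}}\oplus\TT^{\mathrm{pr}}$, according to whether a label belongs to shared cells or not. The bundle $\sK^{\alpha,F}$ is a direct sum of bundles $\sK_c$, and $\sigma^F=(\sigma_c)$, with $c$ running over the cells.

Let $c$ be a shared cell with label $r$. Let $M_c^\circ\subseteq M_c$ be the $B$-invariant open set where $x_j\cdot y_j\neq0$ for every mode of type (3). By Lemma \ref{lem:evaluation}, the images of the evaluation maps for $F_c\subseteq O(c)$ form a vector bundle on $M_c^\circ$. Each tensor $T_r$ defines a section $s_c(T_r)$ of it, and these sections generate it. The construction is $B$-equivariant. The map $\varphi$ sends $X_\alpha$ into $\prod_cM_c^\circ$, and on $X_\alpha$ it pulls this bundle and section back to $\sK_c$ and $\sigma_c$.

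Take a generic $T\in\TT^{\mathrm{sh}}$. By Bertini's theorem, each of the finitely many sections $s_c(T_r)$ is transverse to zero. Let $Z_c\subseteq M_c^\circ$ be its smooth zero locus. For $g\in B$, the section $s_c(gT_r)$ is also transverse to zero, and its zero locus is $gZ_c$. By Lemma \ref{lem:orbits} and Theorem \ref{thm:kleiman}, the map $\varphi$ is transverse to $\prod_cgZ_c$ for generic $g$. So the section $(\sigma_c)_{c\text{ shared}}$ defined by $gT$ is transverse to zero on $X_\alpha$. Now $T$ lies in the closure of the set of these points $gT$. Hence the shared part of the section is transverse for a dense set of points of $\TT^{\mathrm{sh}}$.

Fix such a point, and let $S'\subseteq X_\alpha$ be the smooth zero locus of the shared part. Private cells have distinct labels. So, by Lemma \ref{lem:evaluation}, the space $\TT^{\mathrm{pr}}$ generates $\bigoplus_{c\text{ private}}\sK_c$ on $S'$. By Bertini's theorem, the private part of the section is transverse to zero on $S'$ for generic private tensors. Then $\sigma^F$ is transverse to zero on $X_\alpha$.
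\end{proof}

\section{Top Chern classes and the proof of the main theorem}\label{sec:chern}

To extract degrees from \eqref{eq:chern}, we must study the section $\sigma$ on $Y_\alpha$ at points of the deeper strata $X_\beta$. For $\beta\subseteq V$, let
\[
A_\beta=\Big\{a\in\C^E: a_e=0\text{ if }t(e)\notin\beta,\ \text{ and }\sum_{e\text{ in }c}a_e=0\text{ for every cell }c\Big\}.
\]
Then $\dim A_\beta=\sum_c\kappa_c(\beta)=N_\beta-N+|\beta|$.

\begin{lemma}\label{lem:multiplier}
Let $\alpha\subseteq\beta$ and $x\in\cS_\beta$. Suppose that some $a\in A_\beta\setminus A_\alpha$ satisfies
\begin{equation}\label{eq:balance}
\sum_{e:\,t(e)=v}a_e\lambda_e=0\qquad\text{for all }v\in\beta\setminus\alpha.
\end{equation}
Then the section $\sigma$ of $\sK^\alpha$ on $Y_\alpha$ is not transverse to zero at $x$. For a generic representation of a folded pattern, the converse holds.
\end{lemma}

\begin{proof}
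Fix representatives $x_v$. For $a\in A_\beta$, define a functional on the fibre of $\bigoplus_e\sB_e$ at $x$ by $\ell_a(w)=\sum_ea_e\,x_{t(e)}\cdot w_e$. The map $a\mapsto\ell_a$ is injective. It identifies $A_\beta$ and $A_\alpha$ with the annihilators of $\sK_x^\beta$ and $\sK_x^\alpha$.

Use a dot to denote the derivative along a tangent vector $\dot x$. The $e$-component of $d\sigma(\dot x)$ is the class of $\dot T_e-\lambda_e\dot x_{t(e)}$. Let $\tau_c$ be the full contraction of the tensor of the cell $c$. For each edge $e$ of $c$ we have $x_{t(e)}\cdot T_e(x)=\tau_c$ identically. Differentiating gives $x_{t(e)}\cdot\dot T_e=\dot\tau_c-\lambda_e\,x_{t(e)}\cdot\dot x_{t(e)}$. The $a_e$ sum to zero over each cell, so
\[
\ell_a(d\sigma(\dot x))=-2\sum_{v\in\beta}\Big(\sum_{e:\,t(e)=v}a_e\lambda_e\Big)\,x_v\cdot\dot x_v.
\]
On $T_xY_\alpha$, the forms $x_v\cdot\dot x_v$ vanish for $v\in\alpha$ and are independent for $v\in\beta\setminus\alpha$. So $\ell_a$ annihilates $d\sigma(T_xY_\alpha)$ if and only if \eqref{eq:balance} holds. This proves the first claim.

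Conversely, suppose that transversality fails. Then some functional annihilates $d\sigma(T_xY_\alpha)$ but not $\sK_x^\alpha$. It annihilates $d\sigma(T_xY_\beta)$, which equals $\sK^\beta_x$ by Proposition \ref{prop:transverse}. So it is $\ell_a$ for some $a\in A_\beta\setminus A_\alpha$.
\end{proof}

\begin{lemma}\label{lem:reduced}
Fix a folded pattern and $\alpha\subsetneq\beta$. Suppose that $N_\alpha=N_\beta$, and that $N_\gamma\leq N_\beta$ whenever $\alpha\subseteq\gamma\subseteq\beta$. Then, for generic $T$, the section $\sigma$ of $\sK^\alpha$ on $Y_\alpha$ is transverse to zero at a general point of each component of $\cS_\beta$.
\end{lemma}

\begin{proof}
The left sides of \eqref{eq:balance} define a linear map $A_\beta/A_\alpha\to\C^{\beta\setminus\alpha}$. The two spaces have the same dimension, because $N_\alpha=N_\beta$. Let $P(\lambda)$ be the determinant. By Lemma \ref{lem:multiplier}, the section is transverse at the points where $P(\lambda)\neq0$.

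We first show that $P$ is a non-zero polynomial. For $\delta\subseteq\beta\setminus\alpha$, consider the functionals $a\mapsto a_e$ on $A_\beta$ with $t(e)\in\delta$. Their common kernel is $A_{\beta\setminus\delta}$, so they span a space of dimension
\[
\dim A_\beta-\dim A_{\beta\setminus\delta}=|\delta|+N_\beta-N_{\beta\setminus\delta}\geq|\delta|.
\]
By Rado's theorem \cite{Rado}, these inequalities allow us to choose one edge into each $v\in\beta\setminus\alpha$ so that the corresponding functionals are independent. Set $\lambda_e=1$ on the chosen edges and $\lambda_e=0$ on the others. Then the linear map is surjective, so $P\neq0$.

For each $v\in\beta\setminus\alpha$, the polynomial $P$ is homogeneous in the group of variables $\lambda_e$ with $t(e)=v$. It does not involve edges of simple cells. By (F2), each group contains at most one variable from a shared non-simple cell. By rescaling the groups, we see that $P$ remains a non-zero polynomial in the private variables when the shared variables are given any non-zero values.

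Now fix generic shared tensors. Let $S''\subseteq X_\beta$ be the locus where the shared equations hold and $\lambda_e\neq0$ for all shared edges $e$ with $t(e)\in\beta$. Apply Proposition \ref{prop:transverse} to the shared cells, and Lemma \ref{lem:evaluation} to the private ones. The pairs $(x,T^{\mathrm{pr}})\in S''\times\TT^{\mathrm{pr}}$ that solve the private equations then form a vector bundle over $S''$, whose total space is empty or of pure dimension $N_\beta+\dim\TT^{\mathrm{pr}}$.

On each fibre, the private $\lambda_e$ with $t(e)\in\beta$ take arbitrary values. To see this, apply Lemma \ref{lem:evaluation} with $F=O$ to the vectors $w_e=\lambda_ex_{t(e)}$ for $t(e)\in\beta$ and $w_e=0$ otherwise; they all satisfy $x_{t(e)}\cdot w_e=0$. So $P(\lambda)$ does not vanish identically on any fibre. For generic $T^{\mathrm{pr}}$, it follows that its zero locus in $\cS_\beta\cap S''$ has dimension less than $N_\beta$. Finally, $\cS_\beta\setminus S''$ has dimension less than $N_\beta$, by Proposition \ref{prop:transverse} with $F=\{e\}$ and $t(e)\in\beta$.
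\end{proof}

We recall two facts from \cite[Section 14.1]{Ful}. Every component of the zero scheme of a section of a vector bundle on a smooth variety has at least the expected dimension. If the zero scheme is empty or has the expected dimension, then it is a local complete intersection and its cycle represents the top Chern class.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (a) is Proposition \ref{prop:transverse} with $F=\varnothing$.

(b) The scheme $\cS(\bR)\cap Y_\alpha$ is the zero scheme of a section of $\sK^\alpha$. If it is non-empty, its dimension is at least $N_\alpha$. By \eqref{eq:chern}, it is non-empty whenever $D_\alpha\neq0$.

Conversely, suppose that $\cS(\bR)$ is non-empty, and let $m'$ be its dimension. For every $\alpha$ with $N_\alpha=m'$, the scheme $\cS(\bR)\cap Y_\alpha$ is empty or has the expected dimension. So its degree, counted with multiplicities, is $D_\alpha$. By (a), at least one such $\alpha$ has $\cS_\alpha\neq\varnothing$, and then $D_\alpha>0$. This proves the emptiness criterion and the equality $m'=m$.

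Let $N_\alpha=m$. By (a), the components of $\cS(\bR)\cap Y_\alpha$ are the closures of the components of the strata $\cS_\beta$ with $\beta\supseteq\alpha$ and $N_\beta=m$. We claim that each has multiplicity one. For $\beta=\alpha$ this is Proposition \ref{prop:transverse}. Suppose that $\beta\supsetneq\alpha$ and $\cS_\beta\neq\varnothing$. For every $\gamma\subseteq\beta$, the scheme $\cS(\bR)\cap Y_\gamma$ is non-empty, so $N_\gamma\leq m$. Hence Lemma \ref{lem:reduced} applies and proves the claim. This gives \eqref{eq:triangular}. The degree formula follows, since the strata $\cS_\beta$ partition $\cS(\bR)$.

(c) Take $\alpha=\varnothing$ above. The scheme $\cS(\bR)$ is a local complete intersection of pure dimension $N$ and degree $D$. It is generically reduced, and therefore reduced.

(d) Let $\beta\neq\varnothing$, and consider the subforest of the output graph formed by the vertices in $\beta$, the links to them, and the cells on these links. In a forest, the number of nodes exceeds the number of links by the number of components. So $|\beta|-\sum_c\kappa_c(\beta)$ is the number of components of this subforest, and $N_\beta\leq N-1$. By (a), the scheme $\cS(\bR)$ is empty or has dimension $N$. By (b) and (c), it is empty exactly when $D=0$, and otherwise has pure dimension $N$ and degree $D$.

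Let $x\in\cS_\beta$ be a singular point of $\cS(\bR)$. Lemma \ref{lem:multiplier} with $\alpha=\varnothing$ gives a non-zero $a\in A_\beta$ that satisfies \eqref{eq:balance}. In particular $\beta\neq\varnothing$. The links $e$ with $a_e\neq0$ form a non-empty forest, which has at least two leaves. A leaf cannot be a cell, because the $a_e$ sum to zero over each cell. So two vertices of $\beta$ are leaves. By \eqref{eq:balance}, the singular values of the two corresponding edges vanish. Taking these two edges for $F$ in Proposition \ref{prop:transverse}, we see that such points lie in a set of dimension at most $N_\beta-2\leq N-3$. A local complete intersection that is smooth in codimension one is normal, by Serre's criterion.

If $N=0$, then $N_\beta<0$ for all $\beta\neq\varnothing$, so no solution has an isotropic component. Moreover $N_{\varnothing,\{e\}}=-1$ for every edge $e$, by \eqref{eq:NalphaF}. So no singular value vanishes.

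(e) If all cells are simple, then $A_\beta=0$ for all $\beta$. By Lemma \ref{lem:multiplier}, the section $\sigma$ is transverse to zero on all of $X$. Consider the vector space of all tuples $(T_e)_{e\in E}$, with no sharing imposed. The tuples with a transverse section form a Zariski-open, hence connected, subset. Their singular vector varieties form a smooth proper family over it. This subset contains both $\bR$ and the generic tuple, so the claim follows from Ehresmann's theorem.
\end{proof}

\section{Patterns that are not folded}\label{sec:sharp}

We now show that neither condition in Definition \ref{def:folded} can be omitted. The first result says that (F1) is needed in every mode of every format.

\begin{theorem}\label{thm:sharp}
Fix a format $(d_0,\ldots,d_\mu)$ with all $d_j\geq2$, and a non-empty set $J$ of modes. There is a pattern with simple cells that has the following properties.
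\begin{enumerate}[(i)]
\item Only one pair of cells violates \textup{(F1)}. These two cells have the given format and output $0$, and their vertices agree exactly in the modes $J$.
\item $N<0$, but a generic representation has a singular vector tuple.
\end{enumerate}
If $0\notin J$, then edges with the same label have distinct targets, so the conjecture of \cite{MNS} fails.
\end{theorem}

\begin{proof}
Take two cells with the same tensor $T$ and output $0$, on tuples $(v_j)$ and $(v_j')$. Let $v_j=v_j'$ for $j\in J$, and let the vertices be otherwise distinct. If $0\in J$, put $m_0=d_0-1$. If $0\notin J$, choose $i\in J$ and put $m_i=1$ and $m_0=d_0-2$. In both cases, let all other $m_j$ be zero.

For each $j$, introduce a new matrix $A_j$. If $m_j=0$, let $A_j$ be square, and place it on a loop at each vertex of the set $\{v_j,v_j'\}$. Let $L_j$ be an eigenline of $A_j$. If $m_j>0$, let $A_j$ have size $d_j\times(m_j+1)$. For each vertex of $\{v_j,v_j'\}$, add a new vertex of dimension $m_j+1$ and an edge from it labelled $A_j$. Let $L_j$ be the image of $A_j$. In both cases $\dim L_j=m_j+1$, and the new equations can be solved whenever $x_{v_j},x_{v_j'}\in L_j$. We have
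\[
N=\sum_{j\in J}m_j+2\sum_{j\notin J}m_j-2(d_0-1),
\]
which is $1-d_0$ if $0\in J$ and is $-1$ otherwise.

Set $x_{v_j}=x_{v_j'}=x_j\in L_j$ for all $j$. The two equations for $T$ then coincide, and can be solved for $x_0\in L_0$ provided that $T(x_{-0})\in L_0$. If $0\in J$, this is automatic. Otherwise it is one linear condition on $x_i$, which has a non-zero solution in the plane $L_i$.
\end{proof}

The conjecture also fails in the square case, where every vertex has one incoming edge.

\begin{example}
For a generic $T\in\C^2\otimes\C^2\otimes\C^2$, consider the system
\[
T(\,\cdot\,,u,u)\in\C v,\quad T(\,\cdot\,,u,v)\in\C u,\quad T(\,\cdot\,,u,y)\in\C z,\quad T(\,\cdot\,,u,z)\in\C y.
\]
The targets are distinct and $N=0$. Choose $u\neq0$ so that the matrix $L=T(\,\cdot\,,u,\,\cdot\,)$ has trace zero. Then $L^2$ is a scalar, which is non-zero for generic $T$. So $(u,Lu,y,Ly)$ is a solution for every $y\neq0$, and $\cS(\bR)$ contains a curve.
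\end{example}

The next result concerns repeated inputs on edges with different output modes. It also shows that, unless $\mathrm{P}=\mathrm{NP}$, no efficient criterion like Corollary \ref{cor:hall} holds under the hypothesis of the conjecture.

\begin{theorem}\label{thm:hard}
It is NP-hard to decide whether a generic representation of a given pattern has a singular vector tuple. This remains true when all cells are simple, all dimensions and tensor orders are at most three, and edges with the same label have distinct targets.
\end{theorem}

\begin{proof}
We reduce from $3$-colourability of graphs, which is NP-complete \cite{GJS}. Let $G$ be a simple graph. Introduce a $3\times3$ matrix $A$ and a $2\times2$ matrix $C$. For each node $p$ of $G$, take vertices $x_p$ and $z_p$ with the equations $Az_p\in\C x_p$ and $A^\top x_p\in\C z_p$. For generic $A$, these have three solutions. The three choices for $x_p$ are the eigenvectors of $AA^\top$, which are non-isotropic and pairwise orthogonal. We regard them as colours, so $x_p\cdot x_q=0$ exactly when $p$ and $q$ have different colours.

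For each pair $\{p,q\}$ of adjacent nodes, take new vertices $y,y',u$ of dimensions $2,2,3$ and a new tensor $T$ of format $(3,2,3)$. Impose
\[
Cy\in\C y,\qquad C^\top y'\in\C y',\qquad T(\,\cdot\,,y,u)\in\C x_p,\qquad T(x_q,\,\cdot\,,u)\in\C y'.
\]
The last two conditions say that $T(\omega,u)=0$ for all $\omega$ in
\[
\Omega=x_p^\perp\otimes y+x_q\otimes y'^\perp\subseteq\C^3\otimes\C^2.
\]
This space has dimension two if $x_p\cdot x_q=0$ and $y\cdot y'=0$, and dimension three otherwise. For fixed generic $A$ and $C$, only finitely many spaces $\Omega$ occur. A generic $T$, viewed as a map $\C^3\otimes\C^2\to\C^3$, is injective on each of them. So a non-zero solution $u$ exists if and only if $\dim\Omega=2$.

We can always arrange that $y\cdot y'=0$, by choosing eigenvectors for different eigenvalues. Hence a generic representation has a singular vector tuple if and only if $G$ is $3$-colourable.
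\end{proof}

Finally, condition (F1) alone does not imply Theorem \ref{thm:main}.

\begin{example}\label{ex:F2}
Let all dimensions equal two. Take four cells with outputs $\{0,1\}$, having the labels and vertices
\[
T:(v_1,v_2,u_1),\quad T':(v_2,v_3,u_2),\quad T:(v_4,v_3,u_3),\quad T':(v_1,v_4,u_4).
\]
Condition (F1) holds and (F2) does not. We have $N=0$, and $N_\alpha\leq0$ for all $\alpha$, since the output graph has only one cycle. So parts (b) and (c) of Theorem \ref{thm:main} would make $\cS(\bR)$ finite and reduced.

Put the same isotropic vector $x$ on all four vertices $v_i$. Choose $u_1=u_3$ with $T(x,x,u_1)=0$, and $u_2=u_4$ with $T'(x,x,u_2)=0$. This is a singular vector tuple. The two cells labelled $T$ have the same singular values $(\lambda_0,\lambda_1)$, and those labelled $T'$ have the same singular values $(\lambda_0',\lambda_1')$. For generic tensors these are non-zero. Give the two edges of the $i$-th cell the weights $(a_i,-a_i)$, where
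\[
(a_1,a_2,a_3,a_4)=(\lambda_0',\ \lambda_1,\ -\lambda_1',\ -\lambda_0).
\]
Then \eqref{eq:balance} holds at each $v_i$. By Lemma \ref{lem:multiplier}, this solution is not a reduced isolated point.
\end{example}

The output graph in Example \ref{ex:F2} contains a cycle. We do not know whether (F2) can be dropped for acyclic patterns. This question does not affect patterns whose cells are all simple or all private, for which (F2) holds automatically.

\end{document}
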